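\documentclass[12pt,letterpaper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pair}[2]{\langle #1,#2 \rangle}
\newcommand{\ave}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Iterated Commutators and Product BMO without Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that iterated commutators of Calder\'on-Zygmund operators on a product of upper doubling measures are bounded on $L^2$ when the symbol lies in the non-homogeneous product BMO space of Hyt\"onen and Martikainen. In one parameter this shows that Tolsa's RBMO condition is not needed on $L^2$, and it leads to a characterization: the commutators of $b$ with all Calder\'on-Zygmund operators are bounded exactly when $b$ has bounded quadratic mean oscillation on doubling cubes. The proof splits a commutator into operators of paraproduct type, with quotients of Poisson integrals in the place of dyadic averages.
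\end{abstract}

\maketitle

\section{Introduction}

In \cite{To}, X. Tolsa extended the commutator theorem of R. Coifman, R. Rochberg and G. Weiss \cite{CRW} to measures $\mu$ of polynomial growth, which need not be doubling. He proved that $[b,T]$ is bounded on $L^p(\mu)$, $1<p<\infty$, if $T$ is a Calder\'on-Zygmund operator and $b\in RBMO(\mu)$. This condition restricts both the mean oscillation of $b$ and the jumps between its averages over nested doubling cubes. The space $BMO^2_\kappa(\mu)$ in the non-homogeneous $Tb$ theorem of F. Nazarov, S. Treil and A. Volberg \cite{NTV2} is larger. It is defined by the single condition $\int_Q|b-\ave{b}_Q|^2\,d\mu\lesssim\mu(\kappa Q)$, and it has no John-Nirenberg inequality.

Now let $\mu=\mu_1\times\cdots\times\mu_t$, where $\mu_i$ is an upper doubling measure on $\R^{d_i}$, and let $T_i$ be a Calder\'on-Zygmund operator on $L^2(\mu_i)$. The problem is to prove an estimate
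\[
\|[\ldots[[b,T_1],T_2]\ldots,T_t]\|_{L^2(\mu)\to L^2(\mu)}\lesssim\|b\|_{BMO}
\]
with a BMO space suited to $\mu$.

For Lebesgue measure this holds with the Chang-Fefferman product BMO space. It is due to S. Ferguson and C. Sadosky \cite{FS} for two Hilbert transforms, to M. Lacey, S. Petermichl, J. Pipher and B. Wick \cite{LPPW} for smooth convolution operators, and to L. Dalenc and Y. Ou \cite{DO} in general. Doubling measures were treated in \cite{DLOWY}. Without doubling, the known results concern one parameter. J. Orobitg and C. P\'erez \cite{OP} considered symbols in the classical space $BMO(\mu)$, and T. A. Bui and X. T. Duong \cite{BD} proved Tolsa's theorem for upper doubling measures. Martingale transforms and Haar shifts are studied in \cite{Tr2,BCPW,DLWW}. In two parameters, T. Hyt\"onen and H. Martikainen \cite{HM} introduced a space $BMO_{prod}(\mu)$ modelled on $BMO^2_\kappa(\mu)$ and used it to prove a $T1$ theorem. As far as we know, no commutator estimate has been available for their space, or even for $BMO_\kappa^2(\mu)$.

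We prove such an estimate in any number of parameters, under a hypothesis that both spaces satisfy. Call a cube $S$ \emph{$M$-regular} for a measure $\mu$ if
\[
\mu(2^jS)\leq 2^{jM}\mu(S)\quad\text{for all } j\geq1,
\]
and let $\widehat Q$ be the first $M$-regular cube among $Q,2Q,4Q,\ldots$. For a dyadic rectangle $R=P_1\times\cdots\times P_t$ put $\widehat R=\widehat P_1\times\cdots\times\widehat P_t$ and $\Delta_R=\Delta_{P_1}\otimes\cdots\otimes\Delta_{P_t}$, where $\Delta_{P_i}$ is the martingale difference with respect to $\mu_i$. For $b\in L^2_{loc}(\mu)$, let $\|b\|_{BMO_M}$ be the best constant such that
\begin{equation}\label{carl}
\sum_{R:\,\widehat R\subset\Omega}\|\Delta_Rb\|_{L^2(\mu)}^2\leq\|b\|_{BMO_M}^2\,\mu(\Omega)
\end{equation}
for every product of dyadic grids and every Borel set $\Omega$. The remaining definitions are recalled in Section \ref{prep}. All measures are assumed to be nonzero and to have no atoms.

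\begin{thm}\label{main}
For $1\leq i\leq t$, let $\mu_i$ be a measure on $\R^{d_i}$ with a dominating function of order $n_i$, and let $T_i$ be an associated Calder\'on-Zygmund operator with H\"older exponent $\delta$. If $M\geq3\max_i\max(d_i,n_i)+10$, then
\[
\|[\ldots[[b,T_1],T_2]\ldots,T_t]\|_{L^2(\mu)\to L^2(\mu)}\leq C\|b\|_{BMO_M}\prod_{i=1}^t\|T_i\|_{CZ},
\]
where $C$ depends only on $t,M,\delta$ and the numbers $d_i,n_i$.
\end{thm}

For Lebesgue measure $\widehat R=R$, and $\|b\|_{BMO_M}$ is comparable to the Chang-Fefferman norm \cite{Tr1}, so the theorem of \cite{DO} is a special case. For general measures we obtain the following.

\begin{cor}\label{corHM}
The iterated commutator is bounded on $L^2(\mu)$ if, for some $\kappa\geq1$, the symbol satisfies \eqref{carl} with $\kappa R$ in place of $\widehat R$. In particular, for $t=2$ and the space of \cite{HM},
\[
\|[[b,T_1],T_2]\|_{L^2(\mu)\to L^2(\mu)}\lesssim\|b\|_{BMO_{prod}(\mu)}\|T_1\|_{CZ}\|T_2\|_{CZ}.
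\]
\end{cor}

This applies, for instance, to the Cauchy integrals of any two planar measures of linear growth, provided that each of them is bounded on $L^2$. In one parameter there is a converse. Put
\[
\osc_M(b)=\sup_{S\ M\text{-regular}}\Big(\frac1{\mu(S)}\int_S|b-\ave{b}_S|^2\,d\mu\Big)^{1/2}.
\]

\begin{cor}\label{corone}
Let $\mu$ be an upper doubling measure on $\R^d$ and $b\in L^2_{loc}(\mu)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $[b,T]$ is bounded on $L^2(\mu)$ for every dominating function of $\mu$ and every Calder\'on-Zygmund operator $T$ associated with it.
\item[(ii)] $\osc_M(b)<\infty$ for every $M$.
\end{enumerate}
Both hold if $b\in BMO^2_\kappa(\mu)$ for some $\kappa$.
\end{cor}

Thus no separate condition on the jumps between averages is needed on $L^2$. The exponent $2$ matters here: Remark \ref{example} gives a symbol satisfying (ii) whose commutator with the Hilbert transform is unbounded on $L^p(\mu)$ for every $p\neq2$. We do not prove a converse for $t\geq2$. For Lebesgue measure and two Hilbert transforms, a counterexample to the lower bound of \cite{FL} is given in the recent preprint \cite{Ne}.

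From \cite{DO} we take the method of passing to several parameters. One splits a one-parameter commutator into operators of paraproduct type and estimates their tensor products by hybrid maximal-square functions, as in \cite{MPTT}. The splitting itself has to be different. A dyadic shift for $\mu$ may have a kernel of size $1/\mu(Q)$ on $Q$, while our symbols may oscillate on $Q$ by as much as $(\mu(\widehat Q)/\mu(Q))^{1/2}$. We therefore work with the annular pieces of the kernel of $T$, which have the right size but no cancellation. The cancellation is recovered by a summation by parts in the scale. This step needs averages that are controlled by a maximal function on all of $\widehat Q$ and have square summable increments. Quotients of Poisson integrals have both properties.

Section 2 collects the facts we need about truncations, regular cubes and random grids. Section 3 contains the one-parameter decomposition, and Section 4 the proofs of the theorem and its corollaries.

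\section{Preliminaries}\label{prep}

In this section and the next, $\mu$ is a measure on a single space $\R^d$. We write $|x|$ for the $\ell^\infty$ norm. Cubes are half-open, $\ell(Q)$ is the side length of $Q$, and $Q(x,r)$ has center $x$ and side $2r$. The pairing $\pair{f}{g}=\int fg\,d\mu$ is bilinear, $T^*$ is the transpose, and $\ave{f}_Q$ is the $\mu$-average over $Q$. Terms involving an average over a null set are omitted.

\subsection{Calder\'on-Zygmund operators and truncations}

A \emph{dominating function of order $n$} for $\mu$ is a positive function $\lambda(x,r)$, nondecreasing in $r$, such that
\[
\mu(Q(x,r))\leq\lambda(x,r),\quad\lambda(x,2r)\leq2^n\lambda(x,r),\quad\lambda(x,r)\leq2^n\lambda(y,r)
\]
whenever $|x-y|\leq r$. The last condition can always be arranged, see \cite[Section 2]{HM}. A measure is \emph{upper doubling} if it has a dominating function. We fix
\[
N=\lceil\max(d,n)\rceil+1,\qquad M\geq3N+4.
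\]

A \emph{Calder\'on-Zygmund operator} is a bounded operator $T$ on $L^2(\mu)$ such that $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ off the support of $f$, for $f$ bounded with compact support. Here $|K(x,y)|\leq C/\lambda(x,|x-y|)$ and
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\leq\frac{C\,|x-x'|^\delta}{|x-y|^\delta\lambda(x,|x-y|)}
\]
for $|x-x'|\leq|x-y|/2$. We may assume that $0<\delta<1$. The sum of the best $C$ and the operator norm is $\|T\|_{CZ}$. We use the following result of T. Hyt\"onen, S. Liu, Da. Yang and Do. Yang \cite[Corollary 1.1]{HLYY}, which extends \cite{NTV1}.

\begin{thm}\label{trunc}
If $\|T\|_{CZ}\leq1$ and $1<p<\infty$, then the operators with kernels $K(x,y)1_{|x-y|>r}$ are bounded on $L^p(\mu)$, uniformly in $r>0$.
\end{thm}

For bounded $f,g$ with compact support, put
\[
\Psi_T(f,g)=g\,Tf-f\,T^*g.
\]
This is a compactly supported $L^2$ function with integral zero. If $f=\bigotimes f_i$ and $g=\bigotimes g_i$ are tensor products of such functions, then
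\begin{equation}\label{form}
\pair{[\ldots[[b,T_1],T_2]\ldots,T_t]f}{g}=\Big\langle b,\bigotimes_{i=1}^t\Psi_{T_i}(f_i,g_i)\Big\rangle.
\end{equation}
For $b\in L^2_{loc}$ we take \eqref{form}, extended by bilinearity, as the definition of the commutator.

Let $\|T\|_{CZ}\leq1$ and $\eta(x)=\min(1,(2-2|x|)_+)$. Fix an integer $m\geq1$. For $|k|\leq m$, let $T_k$ have the kernel
\[
K_k(x,y)=\eta(2^{-m}x)\,\eta(2^{-m}y)\,K(x,y)\big(\eta(2^k(x-y))-\eta(2^{k+1}(x-y))\big),
\]
and let $T_k=0$ for $|k|>m$. Then $K_k$ vanishes for $|x-y|>2^{-k}$, and
\begin{equation}\label{Kk}
\begin{split}
|K_k(x,y)|&\lesssim\lambda(x,2^{-k})^{-1},\\
|K_k(x,y)-K_k(x',y')|&\lesssim\big(2^k|x-x'|+2^k|y-y'|\big)^\delta\lambda(x,2^{-k})^{-1}
\end{split}
\end{equation}
if $|x-x'|,|y-y'|\leq2^{1-k}$. We write $T_{\leq k}=\sum_{l\leq k}T_l$, and similarly $T_{<k}$, $T_{\geq k}$ and $T_{>k}$. Since $\eta$ is an average of indicators of cubes, Theorem \ref{trunc} shows that these operators are uniformly bounded on $L^2(\mu)$ and $L^{3/2}(\mu)$. We call $\sum_kT_k$ a \emph{truncation} of $T$. The constants implicit in $\lesssim$ never depend on $m$.

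Along a sequence $m\to\infty$, the truncations converge in the weak operator topology to some $T^\infty$. We have $\pair{(T-T^\infty)f}{g}=0$ if $f,g$ are bounded and have disjoint compact supports. By inner regularity $T-T^\infty$ commutes with all indicators, so it is a multiplication operator and $\Psi_T=\Psi_{T^\infty}$. Thus $\Psi_T(f,g)$ is a weak $L^2$ limit of the corresponding functions for the truncations, all of which are supported in one compact set. By \eqref{form}, \emph{it suffices to prove Theorem \ref{main} for truncations.}

\subsection{Regular cubes and maximal functions}

Since $M>n$, the sequence $2^{-jM}\mu(2^jQ)$ tends to zero. If it first attains its maximum at $j$, then $\widehat Q=2^jQ$. Hence $\mu(\widehat Q)>0$ and
\begin{equation}\label{env}
\mu(2^iQ)\leq\big(2^i\ell(Q)/\ell(\widehat Q)\big)^M\mu(\widehat Q)\quad\text{for all }i\geq0.
\end{equation}

Let $\MM f(x)=\sup_{Q\ni x}\mu(3Q)^{-1}\int_Q|f|\,d\mu$, where $Q$ has rational vertices. By the Vitali covering lemma, $\MM$ is bounded on $L^p(\mu)$ for $p>1$. For every cube $Q$ we have $\int_Q|f|\,d\mu\leq\mu(8Q)\inf_Q\MM f$. The operator $\NN f=(\MM|f|^{3/2})^{2/3}\geq\MM f$ is bounded on $L^2(\mu)$.

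\begin{lem}\label{geom}
For a cube $B$, let $\widetilde B=2^jB$ be the first $(M-1)$-regular cube among $B,2B,\ldots$. There is a power of two $C_0=C_0(M)\geq4$ such that $S_B:=C_0\widetilde B$ contains $\widehat P$ for every cube $P\subset2^7B$. Moreover $\mu(8S_B)\lesssim\mu(\widetilde B)$, and for $x\in S_B$,
\begin{equation}\label{inner}
\int_{2^iB}|f|\,d\mu\lesssim\NN f(x)\cdot
\begin{cases}2^{-(j-i)(N+1)}\mu(\widetilde B),&0\leq i\leq j,\\ \mu(8C_02^iB),&i\geq j.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\sigma=\ell(\widehat P)/\ell(\widetilde B)\geq1$. Some dilate $2^iP$, $i\geq0$, contains $\widetilde B$ and has side at most $2^9\ell(\widetilde B)$. Also $\widehat P\subset2^8\sigma\widetilde B$. By \eqref{env} and the regularity of $\widetilde B$,
\[
\mu(\widetilde B)\leq(2^9/\sigma)^M\mu(\widehat P)\leq(2^9/\sigma)^M(2^9\sigma)^{M-1}\mu(\widetilde B).
\]
So $\sigma\leq2^{18M}$, which gives the first claim. The second follows from regularity.

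For $i\leq j$, estimate \eqref{env} with exponent $M-1\geq3(N+1)$ gives $\mu(2^iB)\leq2^{-3(j-i)(N+1)}\mu(\widetilde B)$. By H\"older's inequality, $\int_{2^iB}|f|\,d\mu\leq\mu(2^iB)^{1/3}\mu(8S_B)^{2/3}\NN f(x)$, and \eqref{inner} follows. For $i\geq j$ it is enough to note that $x\in C_02^iB$.
\end{proof}

Applying \eqref{carl} to the level sets of a Borel function $w\geq0$ gives, in any number of parameters,
\begin{equation}\label{embed}
\sum_R\|\Delta_Rb\|_2^2\,\inf_{\widehat R}w\leq\|b\|_{BMO_M}^2\int w\,d\mu.
\end{equation}

\begin{lem}\label{osc}
In one parameter, $\|b\|_{BMO_M}\lesssim\osc_{M+1}(b)$.
\end{lem}

\begin{proof}
Take finitely many dyadic cubes $P$ with $\widehat P\subset\Omega$. Among the cubes $\widehat P$ choose disjoint ones $B_l$ such that each $P$ lies in some $4B_l$. Let $S_l$ be the first $(M+1)$-regular dilate of $4B_l$. The first claim of Lemma \ref{geom}, with $M+1$ for $M$, shows that $S_l\subset CB_l$, so $\mu(S_l)\lesssim\mu(B_l)$. By orthogonality,
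\[
\sum_P\|\Delta_Pb\|_2^2\leq\sum_l\int_{S_l}|b-\ave{b}_{S_l}|^2\,d\mu\lesssim\osc_{M+1}(b)^2\mu(\Omega).\qedhere
\]
\end{proof}

\subsection{Random grids}

We use the random grids of \cite{NTV2}, together with the independence of position and goodness from \cite{Hy}. Let $\omega_j$, $j\in\Z$, be independent and uniformly distributed in $\{0,1\}^d$. Let $\D_k$ consist of the cubes
\[
2^{-k}([0,1)^d+z)+\sum_{j>k}2^{-j}\omega_j,\qquad z\in\Z^d,
\]
and let $\D=\bigcup_k\D_k$. We write $P^{(l)}$ for the $l$-th ancestor of $P$, and
\[
E_kf=\sum_{P\in\D_k}\ave{f}_P1_P,\qquad\Delta_k=E_{k+1}-E_k,\qquad\Delta_P=1_P\Delta_k\quad(P\in\D_k).
\]
The $\sigma$-algebra $\mathscr F_k=\sigma(\omega_j:j>k)$ determines $\D_l$ for all $l\geq k$. Given $\mathscr F_k$, a cube of $\D_k$ is equally likely to occupy each position in its $l$-th ancestor.

We also need a family of cubes that is not random. Let $\B_k$ consist of the cubes $B$ of side $2^{-k}$ with center $x_B\in2^{-k}\Z^d$, and let $\B=\bigcup_k\B_k$. Whenever $B\in\B$ is given, $k$ denotes its generation. Put
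\[
B^*=8B,\qquad\lambda_B=\lambda(x_B,2^{-k}),\qquad\Theta_B=\mu(B^*)/\lambda_B\lesssim1.
\]
Let $(\varphi_B)_{B\in\B_k}$ be the partition of unity by products of tent functions. Thus $\varphi_B$ vanishes for $|x-x_B|\geq2^{-k}$ and has Lipschitz constant $\lesssim2^k$.

Let $Q_B\in\D_k$ contain $x_B$; the map $B\mapsto Q_B$ is a bijection. For $i\geq0$, let $G_{B,i}$ be the event that $2^{i+4}Q_B\subset Q_B^{(i+6)}$. Counting positions gives
\begin{equation}\label{good}
\mathbb P(G_{B,i}\mid\mathscr F_k)=(3/4)^d,\qquad 2^iB^*\subset Q_B^{(i+6)}\subset2^{i+7}B\ \text{ on }G_{B,i}.
\end{equation}
Put $\theta_B=(4/3)^d1_{G_{B,0}}$. For $s\geq0$, let $\PP_{B,s}$ be the family of dyadic cubes $P\subset Q_B^{(6)}$ with $\ell(P)>2^{-k-s}$. These cubes lie in $2^7B$. For fixed $s$, a cube belongs to at most $2^{6d}(s+6)$ of the families $\PP_{B,s}$.

\begin{lem}\label{local}
Let $F$ be an $\mathscr F_k$-measurable random function that is supported in $B^*$, has integral zero, and is constant on the cubes of $\D_{k+s}$. Then $\E F=\E\,\theta_BF$ and $\theta_BF=\sum_{P\in\PP_{B,s}}\Delta_P(\theta_BF)$.
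\end{lem}

\begin{proof}
By \eqref{good}, $\E(\theta_B\mid\mathscr F_k)=1$. If $\theta_B\neq0$, then $F$ is supported in $Q_B^{(6)}$, so that $E_{k-6}F=0$, while $E_{k+s}F=F$.
\end{proof}

\section{Proof of the one-parameter decomposition}

We now express $\Psi_T$ through bilinear operators whose tensor products can be estimated. In each of them, one argument enters through a square function and the other through a maximal function.

A \emph{model operator of multiplicity $\nu$} is an expression
\[
\Pi(f,g)=\E\sum_\alpha\Gamma_\alpha(U_\alpha f\otimes V_\alpha g),
\]
or the same expression with $f$ and $g$ interchanged. The index $\alpha$ runs through a countable set. Each $\alpha$ comes with a cube $B\in\B$, and we write $S_\alpha=S_B$. The maps $U_\alpha,V_\alpha$ are bounded and linear from $L^2(\mu)$ to $\mathbb C$ or to $L^2(\mu)$, and $\Gamma_\alpha$ is a contraction from the Hilbert tensor product of their target spaces to $L^2(\mu)$. All three may depend on $\omega$. We require the following two conditions.
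\begin{itemize}
\item[(L)] There are finite families $\PP_\alpha\subset\D$ of cubes contained in $2^7B$, no cube belonging to more than $\nu$ of them, such that $\Gamma_\alpha(U_\alpha f\otimes V_\alpha g)$ always lies in the range of $\sum_{P\in\PP_\alpha}\Delta_P$.
\item[(S)] $\E\sum_\alpha\|V_\alpha g\|^2\leq\|g\|_2^2$ for all $g$.
\end{itemize}
We also require one of the next two.
\begin{itemize}
\item[(M1)] $U_\alpha f=\pair{Lf}{\xi_\alpha}$, where $L$ is a contraction of $L^2(\mu)$ independent of $\alpha$ and $\omega$, and $\int|F\xi_\alpha|\,d\mu\leq\inf_{S_\alpha}\NN F$ for all $F$.
\item[(M2)] $\E\sum_\alpha\mu(S_\alpha)\|U_\alpha f\|^2\leq\|f\|_2^2$ for all $f$.
\end{itemize}

\begin{thm}\label{decomp}
Let $T=\sum_kT_k$ be a truncation. There are model operators $\Pi_{s,l}$ of multiplicity $\lesssim1+s$ and numbers $|c_{s,l}|\lesssim(1+s)2^{-\delta s}$ such that
\[
\Psi_T(f,g)=\sum_{s=0}^\infty\sum_{l=1}^{10}c_{s,l}\,\Pi_{s,l}(f,g)
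\]
for all bounded $f,g$ with compact support. For fixed $T,f,g$, all summands are supported in one compact set. The series over $\alpha$, taken generation by generation, and the series over $s$ converge in $L^2(\mu)$, boundedly in $\omega$.
\end{thm}

The estimate for the commutator will follow by summing over $s$, since Lemma \ref{tensor} below shows that $|\pair{b}{\Pi(f,g)}|\lesssim\nu^{1/2}\|b\|_{BMO_M}\|f\|_2\|g\|_2$.

We first introduce the averages on which the proof rests. With $|\cdot|_2$ the Euclidean norm, put
\[
w_B(y)=(1+4^k|y-x_B|_2^2)^{-N/2},\quad h_B=\int w_B\,d\mu,\quad u_B=\frac1{h_B}\int fw_B\,d\mu.
\]
The same average of $g$ is denoted by $v_B$. Since $w_B\approx\sum_{i\geq0}2^{-iN}1_{2^iB}$,
\begin{equation}\label{hB}
h_B\approx\sum_{i\geq0}2^{-iN}\mu(2^iB)<\infty.
\end{equation}
Write $B\sim B'$ if $B\in\B_k$, $B'\in\B_{k-1}$ and $\varphi_B\varphi_{B'}\not\equiv0$. Each $B$ has a bounded number of such $B'$, and $w_{B'}\approx w_B$ for all of them.

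\begin{lem}\label{poisson}
Let $f\in L^2(\mu)$.
\begin{enumerate}
\item[(a)] $h_B^{-1}\int|f|w_B\,d\mu\lesssim\inf_{S_B}\NN f$.
\item[(b)] $\sum_{B\in\B_k}h_B|u_B|^2\lesssim\|f\|_2^2$ for each $k$, and
\[
\sum_{B\in\B}\ \sum_{B':\,B\sim B'}h_B|u_B-u_{B'}|^2\lesssim\|f\|_2^2.
\]
\item[(c)] The functions $V_B^sf=\Theta_B^{1/8}(E_{k+s}f-u_B)1_{B^*}$, $s\geq0$, satisfy
\[
\E\sum_{B\in\B}\|V_B^sf\|_2^2\lesssim(1+s)\|f\|_2^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\widetilde B=2^jB$ and $x\in S_B$. By \eqref{inner},
\[
\int|f|w_B\,d\mu\lesssim\NN f(x)\Big(2^{-jN}\mu(\widetilde B)+\sum_{i>j}2^{-iN}\mu(8C_02^iB)\Big),
\]
and the bracket is $\lesssim h_B$ by \eqref{hB}.

(b) The first estimate holds because $h_B|u_B|^2\leq\int|f|^2w_B\,d\mu$ and $\sum_{B\in\B_k}w_B\lesssim1$. The second is the classical Littlewood-Paley argument, applied to a Doob transform. We may assume that $f$ is real. Regard $\mu$ as a measure on $\R^D$, where $D=N-1\geq d$, and let $\mathsf P$ be the Poisson integral on $\R^{D+1}_+$. Put
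\[
H=\mathsf P\mu,\qquad u=\mathsf P(f\mu)/H,\qquad z_B=(x_B,2^{-k}).
\]
Then $u(z_B)=u_B$ and $H(z_B)=c\,2^{kD}h_B$.

Since $H$ and $Hu$ are harmonic, the Laplacian of $Hu^2$ is $2H|\nabla u|^2$. So $\mathsf P(f^2\mu)-Hu^2$ is superharmonic, and it is nonnegative by the Cauchy-Schwarz inequality. It therefore majorizes the Green potential of $2H|\nabla u|^2$. Evaluate this inequality at the point $(0,\varrho)$ and multiply by $\varrho^D$. We have $\varrho^D\mathsf P(f^2\mu)(0,\varrho)\lesssim\|f\|_2^2$. As $\varrho\to\infty$, the Green function between $(0,\varrho)$ and $(x,r)$, multiplied by $\varrho^D$, tends to $c'r$ with $c'>0$. Fatou's lemma gives
\begin{equation}\label{LP}
\int_{\R^{D+1}_+}H|\nabla u|^2\,r\,dx\,dr\lesssim\|f\|_2^2.
\end{equation}

The boxes $W_B=\{|x-x_B|<2^{2-k},\ 2^{-k-1}<r<2^{2-k}\}$ have bounded overlap, and $H\approx H(z_B)$ on $W_B$. If $B\sim B'$, then $W_B$ contains the balls of radius $2^{-k-1}$ about $z_B$ and $z_{B'}$. Let $\bar u$ be the Lebesgue mean of $u$ over $W_B$. The mean value property of the harmonic function $H(u-\bar u)$ and the Poincar\'e inequality give
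\[
|u_B-\bar u|^2+|u_{B'}-\bar u|^2\lesssim\frac1{|W_B|}\int_{W_B}|u-\bar u|^2\lesssim\frac{4^{-k}}{|W_B|}\int_{W_B}|\nabla u|^2.
\]
Hence $h_B|u_B-u_{B'}|^2\lesssim\int_{W_B}H|\nabla u|^2r\,dx\,dr$, and \eqref{LP} proves (b).

(c) Let $\eta_0(y)=\eta(2^k(y-x_B))$, and for $i\geq1$ let
\[
\eta_i(y)=\eta(2^{k-i}(y-x_B))-\eta(2^{k-i+1}(y-x_B)).
\]
The function $p_i=w_B\eta_i/h_B\geq0$ is supported in $2^iB^*$. It is bounded by $C2^{-iN}/h_B$ and has Lipschitz constant at most $C2^{k-i}2^{-iN}/h_B$. The numbers $\pi_i=\int p_i\,d\mu$ add up to $1$, so
\[
\|V_B^sf\|_2\leq\sum_{i\geq0}X_{B,i},\qquad X_{B,i}=\Theta_B^{1/8}\big\|\pi_iE_{k+s}f-\pair{f}{p_i}\big\|_{L^2(B^*)}.
\]
As $X_{B,i}$ is $\mathscr F_k$-measurable, $\E X_{B,i}^2=(4/3)^d\,\E1_{G_{B,i}}X_{B,i}^2$. We may thus work on $G_{B,i}$. Let $I=Q_B^{(i+6)}$, a cube of generation $q=k-i-6$ that contains $2^iB^*$. Then
\begin{equation}\label{X}
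X_{B,i}\lesssim\Theta_B^{1/8}\pi_i\|E_{k+s}f-E_qf\|_{L^2(B^*)}+\mu(B^*)^{1/2}|\pair{f-\ave{f}_I}{p_i}|.
\end{equation}

Since $\mu(B^*)\lesssim h_B$, we have $\Theta_B\pi_i\lesssim2^{-iN}\mu(2^iB^*)/\lambda_B\lesssim2^{-i}$, and hence $\Theta_B^{1/8}\pi_i\lesssim2^{-i/8}$. The cubes $B^*$ of one generation have bounded overlap. By orthogonality, the squares of the first terms in \eqref{X} sum over $B\in\B$ to at most $C2^{-i/4}(s+i+6)\|f\|_2^2$.

For the second term write $\pair{f-\ave{f}_I}{p_i}=\sum_{l\geq q}\int_I\Delta_lf\,(p_i-E_lp_i)\,d\mu$, where $|p_i-E_lp_i|\lesssim2^{q-l}2^{-iN}/h_B$. By \eqref{hB}, $\mu(I)\lesssim2^{iN}h_B$. The Cauchy-Schwarz inequality now gives
\[
\mu(B^*)|\pair{f-\ave{f}_I}{p_i}|^2\lesssim2^{-iN}\sum_{l\geq q}2^{q-l}\|\Delta_lf\|_{L^2(I)}^2.
\]
Each $I$ arises from at most $2^{(i+6)d}$ cubes $B$, so the sum over $B\in\B$ is at most $C2^{-i(N-d)}\|f\|_2^2$. Altogether,
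\[
\E\sum_BX_{B,i}^2\lesssim2^{-i/4}(1+s+i)\|f\|_2^2,
\]
and Minkowski's inequality in $i$ proves (c).
\end{proof}

The second lemma is a linear form of the non-homogeneous Cotlar inequality, and its proof follows \cite{NTV1,HLYY}. The linearity is needed in order to take tensor products.

\begin{lem}\label{cotlar}
For each $B\in\B_k$ with $\mu(Q_B)>0$ there is $\xi_B\in L^2(\mu)$ such that, for all $f\in L^2(\mu)$,
\[
\ave{T_{\leq k}E_kf}_{Q_B}=\ave{Tf}_{\widetilde B}+\pair{f}{\xi_B},\qquad\int|f\xi_B|\,d\mu\lesssim\inf_{S_B}\NN f.
\]
\end{lem}

\begin{proof}
The identity defines $\xi_B$. As $\NN f$ depends only on $|f|$, it is enough to bound $|\pair{f}{\xi_B}|$. Let $\widetilde B=2^jB$ and $x\in S_B$. By \eqref{inner},
\[
m_i:=\frac1{\lambda(x_B,2^{i-k})}\int_{2^iB^*}|f|\,d\mu\lesssim\min(1,2^{i-j})\,\NN f(x),\qquad i\geq0.
\]
We have
\[
\begin{split}
\pair{f}{\xi_B}={}&\sum_{0\leq i<j}\ave{T_{k-i}E_kf}_{Q_B}\\
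&+\sum_{i\geq j}\big(\ave{T_{k-i}E_kf}_{Q_B}-\ave{T_{k-i}f}_{\widetilde B}\big)-\ave{T_{>k-j}f}_{\widetilde B}.
\end{split}
\]
By \eqref{Kk}, the terms of the first sum are $\lesssim m_i$ and those of the second are $\lesssim2^{-\delta(i-j)}m_i$. In the last term $f$ may be replaced by $f1_{4\widetilde B}$. The $L^{3/2}$ bound for $T_{>k-j}$ then shows that this term is at most
\[
C\Big(\frac1{\mu(\widetilde B)}\int_{S_B}|f|^{3/2}\,d\mu\Big)^{2/3}\lesssim\NN f(x).\qedhere
\]
\end{proof}

We can now prove Theorem \ref{decomp}. We localize $T_k$ and telescope each piece, in the manner of \cite{BCR}. Put $A_B=\varphi_BT_k$, $A_B^0=E_kA_BE_k$ and
\[
A_B^s=E_{k+s}A_BE_{k+s}-E_{k+s-1}A_BE_{k+s-1},\qquad s\geq1.
\]
Only finitely many $A_B$ are nonzero, and $T=\sum_B\sum_sA_B^s$. The kernel of $A_B^s$ is constant on products of cubes of $\D_{k+s}$, and it vanishes unless both cubes lie in $B^*$. By \eqref{Kk},
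\begin{equation}\label{As}
|A_B^s(x,y)|\lesssim2^{-\delta s}/\lambda_B.
\end{equation}
Let $A=A_B^s$ and $j=k+s$. Since $A=E_jAE_j$,
\[
\begin{split}
\Psi_A(f,g)={}&\sum_{i\geq j}\big(\Delta_ig\,Af-\Delta_if\,A^*g\big)\\
&+\big(\Psi_A(E_jf,E_jg)-u_Bv_B\Psi_A(1,1)\big)+u_Bv_B\Psi_A(1,1).
\end{split}
\]
Summing over $B$ and $s$ gives $\Psi_T(f,g)=I+II+III$ for every $\omega$. The left side is not random, so it equals $\E I+\E II+\E III$. We treat the three parts in turn.

\subsection{Part $I$}

The sum over $s\leq i-k$ telescopes, and so
\[
I=\sum_{i\geq-m}\big(\Delta_ig\,E_iT_{\leq i}E_if-\Delta_if\,E_iT^*_{\leq i}E_ig\big).
\]
By Lemma \ref{cotlar}, the first half of this expression is
\[
\sum_{k\geq-m}\sum_{B\in\B_k}\big(\ave{Tf}_{\widetilde B}+\pair{f}{\xi_B}\big)\Delta_{Q_B}g.
\]
Take $V_Bg=\Delta_{Q_B}g$ and $\PP_B=\{Q_B\}$. Up to constant factors we obtain two model operators of type (M1), one with $L$ a multiple of $T$ and one with $L$ the identity. The second half gives two more, with $T^*$ for $T$ and with $f,g$ interchanged. The coefficients of $\Delta_{Q_B}g$ and $\Delta_{Q_B}f$ are bounded, because $f,g,Tf,T^*g$ are. Hence these orthogonal series converge as claimed.

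\subsection{Part $II$}

With $f'=(E_jf-u_B)1_{B^*}$ and $g'=(E_jg-v_B)1_{B^*}$, the summand of $II$ equals
\begin{equation}\label{three}
u_B\Psi_A(1_{B^*},g')+v_B\Psi_A(f',1_{B^*})+\Psi_A(f',g').
\end{equation}
It vanishes if $\mu(B^*)=0$. Lemma \ref{local} applies to each of the three functions. We may therefore multiply them by $\theta_B$, after which (L) holds with $\PP_{B,s}$.

The map $F\otimes G\mapsto G\,AF$ sends a function $Z(y,x)$ to $\int A(x,y)Z(y,x)\,d\mu(y)$. Its norm on the Hilbert tensor product is thus at most $\sup_x\|A(x,\cdot)\|_2$. By \eqref{As}, it follows that
\begin{equation}\label{HS}
\|\Psi_A\|_{L^2(\mu\times\mu)\to L^2(\mu)}\lesssim2^{-\delta s}\mu(B^*)^{1/2}/\lambda_B.
\end{equation}
In particular $G\mapsto\Psi_A(1_{B^*},G)$ has norm $\lesssim2^{-\delta s}\Theta_B\lesssim2^{-\delta s}\Theta_B^{1/8}$. For the first term of \eqref{three} we take $U_Bf=u_B$ and $V_Bg=V_B^sg=\Theta_B^{1/8}g'$. By Lemma \ref{poisson}(a) and (c), we obtain a model operator of type (M1) with coefficient $\lesssim(1+s)^{1/2}2^{-\delta s}$. The second term is symmetric.

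By \eqref{HS}, the third term is the image of $V_B^sf\otimes V_B^sg$ under a map of norm $\lesssim2^{-\delta s}\Theta_B^{1/4}\lambda_B^{-1/2}$. Let $\widetilde B=2^iB$. Then $\mu(S_B)\lesssim\mu(\widetilde B)\leq2^{in}\lambda_B$, and \eqref{env} with exponent $M-1$ gives $\Theta_B\lesssim2^{-i(M-1-n)}\leq2^{-2in}$. Therefore
\[
\Theta_B^{1/4}\lambda_B^{-1/2}\lesssim\mu(S_B)^{-1/2}.
\]
Taking $U_Bf=\mu(S_B)^{-1/2}V_B^sf$ and using Lemma \ref{poisson}(c) twice, we obtain a model operator of type (M2) with coefficient $\lesssim(1+s)2^{-\delta s}$. In this part the sums over $B$ are finite and the series over $s$ converge geometrically.

\subsection{Part $III$}

Here the cancellation between different scales of $T$ is essential. Put $\Phi_k=\sum_{B\in\B_k}u_Bv_B\varphi_B$ for $k\geq-m$, and $\Phi_{-m-1}=0$. Accordingly, in this subsection $u_{B'}$ and $v_{B'}$ stand for $0$ when $B'\in\B_{-m-1}$. Since $\Psi_{A_B}(1,1)=\Psi_{T_k}(1,\varphi_B)$, summation by parts gives
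\[
III=\sum_k\Psi_{T_k}(1,\Phi_k)=\sum_{k\geq-m}\Psi_{T_{\geq k}}(1,\Phi_k-\Phi_{k-1})=\sum_\alpha c_\alpha\psi_\alpha.
\]
Here $\alpha=(B,B')$ runs over the pairs $B\sim B'$ with $k\geq-m$, and
\begin{equation}\label{calpha}
\begin{gathered}
\phi_\alpha=\varphi_B\varphi_{B'},\qquad\psi_\alpha=\Psi_{T_{\geq k}}(1,\phi_\alpha),\\
c_\alpha=u_Bv_B-u_{B'}v_{B'}=u_B(v_B-v_{B'})+(u_B-u_{B'})v_{B'}.
\end{gathered}
\end{equation}

Let $a=T1-T^*1$, and split $a=a_{<k}+a_{\geq k}$ according to $T=T_{<k}+T_{\geq k}$. By \eqref{Kk} and the $L^2$ bound for $T_{\geq k}$,
\begin{equation}\label{aest}
|a_{<k}(x)-a_{<k}(x')|\lesssim(2^k|x-x'|)^\delta,\qquad\int_S|a_{\geq k}|^2\,d\mu\lesssim\mu(8S)
\end{equation}
for all $x,x'$ and all cubes $S$ with $\ell(S)>2^{-k-1}$. Choosing $k$ with $2^{-k-1}<\ell(S)\leq2^{-k}$, we see that $\osc_{M+1}(a)\lesssim1$. Thus $\|a\|_{BMO_M}\lesssim1$ by Lemma \ref{osc}.

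We compare the martingale differences of $\psi_\alpha$ with those of $a$. Define $e_\alpha^0=E_k\psi_\alpha$ and
\[
e_\alpha^s=\Delta_i\psi_\alpha-(E_i\phi_\alpha)\Delta_ia,\qquad i=k+s-1,\quad s\geq1.
\]
Then $\psi_\alpha=\sum_{i\geq k}(E_i\phi_\alpha)\Delta_ia+\sum_se_\alpha^s$. The sum of $c_\alpha\phi_\alpha$ over the generations $k\leq i$ is $\Phi_i$. Hence
\begin{equation}\label{III}
III=\sum_{i\geq-m}(E_i\Phi_i)\Delta_ia+\sum_{s\geq0}\sum_\alpha c_\alpha e_\alpha^s.
\end{equation}
To justify the rearrangement, note that the numbers $u_B,v_B$ are bounded and that only finitely many $\psi_\alpha$ are nonzero. Moreover $a$ has compact support and $\|\Delta_ia\|_\infty\leq C_m2^{-\delta i}$. So all series in this subsection converge absolutely and uniformly, with supports in a fixed compact set.

\subsubsection{Main term}

The first sum in \eqref{III} is $\sum_{k\geq-m}\sum_{B\in\B_k}u_BV_Bg$, where $V_Bg=v_B(E_k\varphi_B)\Delta_ka$. Condition (L) holds with $\PP_B=\{P\in\D_k:P\subset B^*\}$ and bounded multiplicity. By Lemma \ref{poisson}(a), Lemma \ref{geom} and \eqref{embed},
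\[
\sum_B\|V_Bg\|_2^2\lesssim\sum_{P\in\D}\|\Delta_Pa\|_2^2\,\inf_{\widehat P}(\NN g)^2\lesssim\|g\|_2^2.
\]
The expectation of this sum is therefore a bounded multiple of a model operator of type (M1).

\subsubsection{Error terms}

We claim that
\begin{equation}\label{eest}
\|e_\alpha^s\|_2\lesssim2^{-\delta s}h_B^{1/2}.
\end{equation}
Write $\psi_\alpha=\phi_\alpha a_{\geq k}+\rho$, where $\rho=\sum_{l\geq k}\rho_l$ and
\[
\rho_l(y)=\int(\phi_\alpha(y)-\phi_\alpha(x))K_l(x,y)\,d\mu(x).
\]
The functions $\phi_\alpha,\rho,\psi_\alpha$ vanish at distance greater than $2^{1-k}$ from $x_B$. By \eqref{Kk},
\[
|\rho_l|\lesssim2^{k-l},\qquad|\rho_l(y)-\rho_l(y')|\lesssim2^{k-l}(2^l|y-y'|)^\delta.
\]
As $\delta<1$, we get $|\rho|\lesssim1$ and $|\rho(y)-\rho(y')|\lesssim(2^k|y-y'|)^\delta$. By \eqref{aest} and \eqref{hB}, $\|\psi_\alpha\|_2\lesssim h_B^{1/2}$, which settles the case $s=0$. For $s\geq1$ and $i=k+s-1$,
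\[
e_\alpha^s=\Delta_i\big((\phi_\alpha-E_i\phi_\alpha)a_{\geq k}\big)-(E_i\phi_\alpha)\Delta_ia_{<k}+\Delta_i\rho.
\]
The factor $\phi_\alpha-E_i\phi_\alpha$ and the last two terms are bounded by $C2^{-\delta s}1_{B^*}$. So \eqref{aest} and \eqref{hB} give \eqref{eest}.

Lemma \ref{local} applies to $e_\alpha^s$, and $c_\alpha$ is not random. We may thus replace $e_\alpha^s$ by $\theta_Be_\alpha^s$, after which (L) holds with $\PP_{B,s}$. For the first summand of $c_\alpha$ in \eqref{calpha}, take
\[
U_\alpha f=u_B,\qquad V_\alpha g=h_B^{1/2}(v_B-v_{B'}),\qquad\Gamma_\alpha(1\otimes1)=\theta_Bh_B^{-1/2}e_\alpha^s.
\]
By Lemma \ref{poisson}(a), (b) and \eqref{eest}, this gives after normalization a model operator of type (M1) with coefficient $\lesssim2^{-\delta s}$. The second summand is handled in the same way with $f,g$ interchanged, because $w_{B'}/h_{B'}\approx w_B/h_B$.

We have found five model operators for each $s$, and five further ones that we assign to $s=0$. This proves Theorem \ref{decomp}.\qed

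\section{Proof of the main theorem}

We return to $\mu=\mu_1\times\cdots\times\mu_t$, with independent random grids in the $t$ variables. Let $\MM_i$ and $\NN_i$ act in the $i$-th variable, and put $\mathbf M=\MM_1\cdots\MM_t$.

Let $\Pi^i$ be a model operator of multiplicity $\nu_i$ for $\mu_i$. Of its two maps $U^i_{\alpha_i},V^i_{\alpha_i}$, denote by $X^i_{\alpha_i}$ the one that acts on $f$ and by $Y^i_{\alpha_i}$ the one that acts on $g$. For $\alpha=(\alpha_1,\ldots,\alpha_t)$, let $X_\alpha,Y_\alpha,\Gamma_\alpha$ be the tensor products of the one-parameter maps, and let $S_\alpha,\PP_\alpha$ be the Cartesian products of the cubes and of the families. After the tensor factors are reordered, $\Pi^1\otimes\cdots\otimes\Pi^t$ takes $(f,g)$ to $\E\sum_\alpha\Gamma_\alpha(X_\alpha f\otimes Y_\alpha g)$, and each $\Gamma_\alpha$ is a contraction.

\begin{lem}\label{tensor}
With $\nu=\nu_1\cdots\nu_t$, we have for all $f,g\in L^2(\mu)$
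\[
\E\sum_\alpha|\pair{b}{\Gamma_\alpha(X_\alpha f\otimes Y_\alpha g)}|\lesssim\nu^{1/2}\|b\|_{BMO_M}\|f\|_2\|g\|_2.
\]
\end{lem}

\begin{proof}
Put
\[
\beta_\alpha^2=\sum_{R\in\PP_\alpha}\|\Delta_Rb\|_2^2,\qquad\gamma_\alpha=\|X_\alpha f\|\,\|Y_\alpha g\|,\qquad G^2=\sum_\alpha\gamma_\alpha^2\frac{1_{S_\alpha}}{\mu(S_\alpha)}.
\]
By (L), the summand in the lemma is at most $\beta_\alpha\gamma_\alpha$. We first bound $G$ in $L^1$, and then prove an inequality of $H^1$-BMO type; compare \cite{HM}.

Let $J$ be the set of indices $i$ for which $X^i=U^i$. Split $\alpha=(\alpha',\alpha'')$, $x=(x',x'')$ and $\mu=\mu'\times\mu''$ according to $J$ and its complement. Then $G\leq F_1F_2$, where
\[
\begin{split}
F_1(x)^2&=\sum_{\alpha''}\frac{1_{S_{\alpha''}}(x'')}{\mu''(S_{\alpha''})}\,\sup_{\alpha'}1_{S_{\alpha'}}(x')\|X_\alpha f\|^2,\\
F_2(x)^2&=\sum_{\alpha'}\frac{1_{S_{\alpha'}}(x')}{\mu'(S_{\alpha'})}\,\sup_{\alpha''}1_{S_{\alpha''}}(x'')\|Y_\alpha g\|^2.
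\end{split}
\]
Let $J_1$ consist of the $i\in J$ for which $\Pi^i$ is of type (M1). Put $W^i_{\alpha_i}=\mu_i(S_{\alpha_i})^{1/2}U^i_{\alpha_i}$ for $i\in J\setminus J_1$, and $W^i_{\alpha_i}=V^i_{\alpha_i}$ for $i\notin J$. For $\tau=(\alpha_i)_{i\notin J_1}$ let
\[
f_\tau=\Big(\bigotimes_{i\in J_1}L_i\otimes\bigotimes_{i\notin J_1}W^i_{\alpha_i}\Big)f.
\]
This is a Hilbert space valued function of the variables in $J_1$, and we write $|f_\tau|$ for its pointwise norm. In $F_1^2$, bound the suprema over the indices in $J\setminus J_1$ by sums, and integrate out the variables that are not in $J_1$. Then apply (M1) in each of the remaining variables. This gives
\[
\|F_1\|_2^2\leq\sum_\tau\Big\|\Big(\prod_{i\in J_1}\NN_i\Big)|f_\tau|\Big\|_2^2\lesssim\sum_\tau\|f_\tau\|_2^2.
\]
By (S) and (M2), each map $h\mapsto(W^i_{\alpha_i}h)_{\alpha_i}$ is a contraction from $L^2(\mu_i)$ to a Hilbert space of random sequences. A tensor product of Hilbert space contractions is a contraction, and the grids are independent. Hence $\E\|F_1\|_2^2\lesssim\|f\|_2^2$. The same argument applies to $F_2$, so
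\begin{equation}\label{G}
\E\|G\|_1\lesssim\|f\|_2\|g\|_2.
\end{equation}

Now fix grids for which $G\in L^1(\mu)$, and discard the $\alpha$ with $\gamma_\alpha=0$. Put $\sigma_\alpha=\ave{G^{1/2}}_{S_\alpha}^2$ and $w=(\mathbf MG^{1/2})^2$. By Lemma \ref{geom}, $\sigma_\alpha\lesssim\inf_{S_\alpha}w\leq\inf_{\widehat R}w$ for each $R\in\PP_\alpha$. So \eqref{embed} and the $L^2$ bound for $\mathbf M$ give
\[
\sum_\alpha\beta_\alpha^2\sigma_\alpha\lesssim\nu\|b\|_{BMO_M}^2\int w\,d\mu\lesssim\nu\|b\|_{BMO_M}^2\|G\|_1.
\]
On the other hand, by Jensen's inequality,
\[
\sum_\alpha\gamma_\alpha^2\sigma_\alpha^{-1}\leq\sum_\alpha\gamma_\alpha^2\ave{G^{-1}}_{S_\alpha}=\|G\|_1.
\]
The Cauchy-Schwarz inequality yields $\sum_\alpha\beta_\alpha\gamma_\alpha\lesssim\nu^{1/2}\|b\|_{BMO_M}\|G\|_1$. Together with \eqref{G}, this proves the lemma.
\end{proof}

To prove Theorem \ref{main}, normalize $\|T_i\|_{CZ}=1$ and replace each $T_i$ by a truncation, as Section \ref{prep} allows. Let $f,g$ be finite sums of tensor products of bounded functions with compact support. Insert Theorem \ref{decomp} into each factor of \eqref{form}. The series converge boundedly in $L^2$ with supports in a fixed compact set, so they may be paired term by term with $b\in L^2_{loc}(\mu)$. By bilinearity and Lemma \ref{tensor},
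\[
|\pair{[\ldots[b,T_1]\ldots,T_t]f}{g}|\lesssim\Big(\sum_{s\geq0}(1+s)^{3/2}2^{-\delta s}\Big)^t\|b\|_{BMO_M}\|f\|_2\|g\|_2.
\]
Such $f,g$ are dense in $L^2(\mu)$, and the theorem follows.\qed

\subsection{Proof of Corollary \ref{corHM}}

Suppose that
\begin{equation}\label{kappa}
\sum_{R:\,\kappa R\subset\Omega}\|\Delta_Rb\|_2^2\leq C_b^2\,\mu(\Omega)
\end{equation}
for all grids and all Borel sets $\Omega$. If $\widehat R\subset\Omega$, then regularity gives $\mathbf M1_\Omega\geq c$ on $\kappa\widehat R\supset\kappa R$, with $c=c(\kappa,M,t)>0$. Applying \eqref{kappa} to the set $\{\mathbf M1_\Omega\geq c\}$, we find that $\|b\|_{BMO_M}\lesssim C_b$ for every large $M$. Theorem \ref{main} gives the first claim.

The definition of $BMO_{prod}(\mu)$ in \cite[Section 2]{HM} involves a large fixed integer $r$ and a second product grid $\D'$. Each rectangle $R$ that is good with respect to $\D'$ lies in a rectangle $S(R)\in\D'$ whose sides are $2^r$ times longer. The requirement is that
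\[
\sum_{R\text{ good}:\,S(R)\subset\Omega'}\|\Delta_Rb\|_2^2\leq\|b\|_{BMO_{prod}(\mu)}^2\,\mu(\Omega')
\]
for all pairs of grids and all unions $\Omega'$ of rectangles of $\D'$. Given $\Omega$, let $\Omega'$ be the union of the rectangles of $\D'$ contained in it, and note that $S(R)\subset2^{r+1}R$. For random $\D'$, the probability that $R$ is good is bounded below. Averaging over $\D'$ therefore gives \eqref{kappa} with $\kappa=2^{r+1}$ and $C_b\lesssim\|b\|_{BMO_{prod}(\mu)}$.\qed

\subsection{Proof of Corollary \ref{corone}}

That (ii) implies (i) follows from Theorem \ref{main} and Lemma \ref{osc}. Functions in $BMO^2_\kappa(\mu)$ satisfy (ii), since $\mu(\kappa S)\leq(2\kappa)^M\mu(S)$ for $M$-regular $S$.

Assume (i), and let $\mu$ have a dominating function of order $n$. As $\osc_M$ increases with $M$, we may take $M\geq n$. Then
\[
\lambda_M(x,r)=\sup_{\sigma\geq1}\sigma^{-M}\mu(Q(x,\sigma r))
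\]
is a dominating function of order $M$. The associated pairs $(T,K)$ with $\delta=1/2$ form a Banach space under $\|\cdot\|_{CZ}$. Consider the continuous functionals $T\mapsto\pair{b}{\Psi_T(f,g)}$, where $f,g$ are bounded, compactly supported and of norm one in $L^2(\mu)$. By (i) they are pointwise bounded. The uniform boundedness principle gives $\|[b,T]\|\leq C_b\|T\|_{CZ}$.

Let $S$ be an $M$-regular cube with center $x_S$. Put $\chi(x)=\eta((x-x_S)/\ell(S))$ and $T_Sf=\mu(S)^{-1}\pair{f}{\chi}\chi$. By regularity, $\lambda_M(x,r)\lesssim\mu(S)$ whenever $|x-x_S|+r\leq10\ell(S)$. It follows that $\|T_S\|_{CZ}\lesssim1$. Since $[b,T_S]1_S=(b-\ave{b}_S)\chi$, we conclude that $\osc_M(b)\lesssim C_b$.\qed

\begin{rem}\label{example}
Let $J_l=[2^{-l},2^{-l}+2^{-l^2}]$ for $l\geq2$, and let $\mu$ be Lebesgue measure restricted to $[-1,0]\cup\bigcup_lJ_l$. Put $b=0$ on $[-1,0]$ and $b=2^{(l^2-l)/2}$ on $J_l$. Suppose that an $M$-regular interval $S$ meets at least two of these pieces, and let $l$ be the least index with $S\cap J_l\neq\emptyset$. Then $\ell(S)\geq\frac382^{-l}$, so $32S\supset[-2^{-l},0]$ and $\mu(S)\geq2^{-5M-l}$. On the other hand, $\int_Sb^2\,d\mu\leq2^{1-l}$. Hence $b$ satisfies (ii).

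However, $b\notin L^p(\mu)$ for any $p>2$. In particular $b\notin RBMO(\mu)$, by the John-Nirenberg inequality of \cite{To}. If $T$ is the Hilbert transform on $L^2(\mu)$, then $|[b,T]1_{[-1,-1/2]}|\approx b$ on the intervals $J_l$. So $[b,T]$ is bounded on $L^2(\mu)$ but not on $L^p(\mu)$ for $p>2$, nor, by duality, for $p<2$.
\end{rem}

\begin{rem}
In Corollary \ref{corone}(i) it is not enough to use one arbitrarily chosen dominating function. Let $\mu$ be area measure on the unit square and $\lambda(x,r)=2r$. Every associated operator is a multiplication operator plus an integral operator with kernel $O(|x-y|^{-1})$. The latter and its transpose map $L^2(\mu)$ to $L^q(\mu)$ for all $q<\infty$. So the commutator is bounded on $L^2(\mu)$ whenever $b\in L^p(\mu)$ for some $p>2$.
\end{rem}

\end{document}
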